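\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eF}{\varepsilon_{F}}

\title{Frobenius--Seshadri constants of sums of ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of positive characteristic. Musta\c{t}\u{a} and Schwede asked whether the Frobenius--Seshadri constant $\eF(L;x)$ is a superadditive function of the ample divisor $L$. We show that it is not, in any characteristic and any dimension at least two, and we determine by how much superadditivity can fail. On every smooth surface we prove that $\eF(L_{1}+\dots+L_{r};x)\geq\frac{3}{4}\sum_{i}\eF(L_{i};x)$, and the constant $\frac34$ is optimal. If the dimension is not restricted, the optimal constant for two summands is $\frac12$. The argument for surfaces also gives inequalities for basepoint-freeness thresholds and for covering radii.
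\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth projective variety over $k$, and let $L$ be an ample divisor on $X$. The \textit{Frobenius--Seshadri constant} $\eF(L;x)$ of Musta\c{t}\u{a}--Schwede \cite{MS} measures how large $m$ must be, compared with $p^{e}$, for the Frobenius pushforward $\mathsf{F}^{e}_{*}\cO_{X}(mL)$ to be generated by global sections at a point $x$. The ordinary Seshadri constant is superadditive in $L$. In \cite[Remark 2.9]{MS} the same is expected of $\eF$, and the question is left open. We answer it in the negative in Theorem \ref{FailureThm}. We then find the best inequality that survives, first on surfaces (Theorem \ref{SurfaceThm}) and then, for two summands, on varieties of unrestricted dimension (Theorem \ref{HalfThm}). Related work is discussed in Section \ref{Section: Motivation}.

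\medskip
To state the results we need some notation. A divisor $D$ \textit{separates} a finite subscheme $\Gamma\subset X$ if the restriction map $H^{0}(X,\cO_{X}(D))\to\cO_{\Gamma}(D)$ is surjective. The letter $q$ always stands for a power $p^{e}$ with $e\geq1$. For a non-empty finite set $Z\subset X$ of closed points, $Z^{[q]}$ is the subscheme defined by the Frobenius power $\cI_{Z}^{[q]}$ of the ideal of $Z$. Following \cite[Definition 2.4 and Proposition 2.6]{MS}, we put
\begin{equation}\label{Definition}
\eF(L;Z)=\sup\left\{\frac{q-1}{m}\ :\ m\geq1,\ mL\textnormal{ separates }Z^{[q]}\right\}.
\end{equation}
The question of Musta\c{t}\u{a}--Schwede is whether
\begin{equation}\label{Question}
\eF(L_{1}+L_{2};Z)\geq\eF(L_{1};Z)+\eF(L_{2};Z)
\end{equation}
holds for all ample $L_{1}$ and $L_{2}$. Our first result shows that (\ref{Question}) can fail at every point of a variety.

\begin{thm}\label{FailureThm}
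For every $n\geq2$ there exist an abelian variety $X$ of dimension $n$ over $k$ and ample divisors $L_{1},\dots,L_{n}$ on $X$ such that, for all $x\in X$,
\[
\eF(L_{1};x)=\dots=\eF(L_{n};x)=2,\qquad \eF(L_{1}+\dots+L_{n};x)=n+1.
\]
\end{thm}

For $n=2$ the two sides of (\ref{Question}) are $3$ and $4$. The next theorem says that no surface has a smaller ratio, however many summands are allowed.

\begin{thm}\label{SurfaceThm}
Let $X$ be a smooth projective surface over $k$, let $Z\subset X$ be a non-empty finite set, and let $L_{1},\dots,L_{r}$ be ample divisors on $X$. Then
\[
\eF(L_{1}+\dots+L_{r};Z)\geq\frac{3}{4}\sum_{i=1}^{r}\eF(L_{i};Z).
\]
\end{thm}

\begin{rmk}
Theorem \ref{SurfaceThm} is deduced from Lemma \ref{UniformLemma}, which concerns all finite subschemes of a surface at once and holds in any characteristic. Its proof uses neither Kodaira vanishing nor Bogomolov's inequality.
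\end{rmk}

In any dimension $\eF(L_{1}+L_{2};Z)$ is at least the larger of $\eF(L_{1};Z)$ and $\eF(L_{2};Z)$; see (\ref{Monotonicity}). So (\ref{Question}) always holds after its right-hand side is multiplied by $\frac12$. Our last result is that this factor cannot be improved.

\begin{thm}\label{HalfThm}
For every $\eta>0$ there exist a smooth projective rational variety $W$ over $k$, a point $w\in W$, and ample divisors $L_{1},L_{2}$ on $W$ such that
\[
\eF(L_{1}+L_{2};w)\leq(1+\eta)\min\left\{\eF(L_{1};w),\ \eF(L_{2};w)\right\}.
\]
\end{thm}

\begin{rmk}
We do not determine the optimal constant in a fixed dimension $n\geq3$. For an arbitrary number of summands it lies between $\frac1n$ and $\frac{n+1}{2n}$, by (\ref{Comparison}) and Theorem \ref{FailureThm}. The upper bound is the correct value for $n\leq 2$.
\end{rmk}

\section{Motivation}\label{Section: Motivation}

Musta\c{t}\u{a} and Schwede introduced $\eF$ in order to produce sections of adjoint bundles without vanishing theorems. They proved that $K_{X}+L$ is globally generated at $x$ if $\eF(L;x)>1$, and very ample if $\eF(L;x)>2$ for all $x$ \cite[Theorem 3.1]{MS}. T.\ Murayama later defined higher-order versions of the constant and applied them to characterizations of projective space and to Fujita-type problems \cite{Murayama1}, \cite{Murayama2}.

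\medskip
The ordinary Seshadri constant $\varepsilon(L;x)$ is superadditive because the nef cone of the blow-up at $x$ is convex. A lower bound for a few divisors therefore extends to the whole cone that they span, and one would like to use $\eF$ in the same way. There is some evidence for this in \cite{MS}. The constant $\eF(L;x)$ is homogeneous in $L$ and depends only on its numerical class. In dimension $n$ it satisfies
\begin{equation}\label{Comparison}
\varepsilon(L;x)/n\leq\eF(L;x)\leq\varepsilon(L;x)
\end{equation}
by \cite[Proposition 2.12]{MS}, which gives superadditivity up to the factor $\frac1n$. Moreover, at a torus-fixed point of a smooth toric variety $\eF$ is the size of the largest cube that fits into the corresponding corner of the polytope \cite[Section 4]{MS}, so (\ref{Question}) does hold there.

\medskip
Two related invariants have recently been studied from the same point of view. The first is the basepoint-freeness threshold $\beta$ of a polarized abelian variety, defined by Jiang--Pareschi \cite{Jiang-Pareschi}. A.\ Ito asked whether $1/\beta$ is superadditive \cite[p.\ 772]{Ito1} and then gave a negative answer on abelian surfaces \cite[Corollary 1.5]{Ito2}. The second is the covering radius of a convex body. Codenotti--Freyer--Krivoku\'{c}a \cite{CFK} study how well a Minkowski combination of covering bodies covers, and prove sharp Brunn--Minkowski type inequalities in the plane. These are the closest results to ours that we know of, and the case $n=2$ of Theorem \ref{FailureThm} is a Frobenius counterpart of Ito's counterexample. Our lower bound requires no group action on the surface, and in Examples \ref{BetaExample} and \ref{CoveringExample} we specialize it to both of these settings, with any number of summands.

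\section{Preliminaries on Frobenius jets}

We collect here the formal properties of $\eF$, together with one result on curves. Unless stated otherwise, varieties are smooth and projective.

\medskip
If $D$ separates $\Gamma$, then it separates every subscheme of $\Gamma$. If moreover $D'$ is globally generated, then $D+D'$ separates $\Gamma$, because we can multiply by a section of $D'$ that has no zeros on $\Gamma$. By \cite[Proposition 2.8]{MS} we have
\begin{equation}\label{Homogeneity}
\eF(aL;Z)=a\,\eF(L;Z)\qquad(a\in\ZZ_{>0}).
\end{equation}
These facts imply that
\begin{equation}\label{Monotonicity}
\eF(L+L';Z)\geq\eF(L;Z)\qquad(L,L'\textnormal{ ample}).
\end{equation}
By \cite[Example 2.11]{MS},
\begin{equation}\label{ProjectiveSpace}
\eF(\cO_{\PP^{n}}(1);x)=1/n\qquad(x\in\PP^{n}).
\end{equation}

\begin{lem}\label{AsymptoticLemma}
Let $L$ be ample and let $0<t<\eF(L;Z)$. If $e$ is sufficiently divisible and $q=p^{e}$, then $mL$ separates $Z^{[q]}$ for every integer $m\geq q/t$.
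\end{lem}

\begin{proof}
By \cite[Lemma 2.5]{MS} there are $m_{0}$ and $q_{0}$ with $(q_{0}-1)/m_{0}>t$ such that $m_{0}\frac{q-1}{q_{0}-1}L$ separates $Z^{[q]}$ whenever $q$ is a power of $q_{0}$. The difference $q/t-m_{0}\frac{q-1}{q_{0}-1}$ tends to infinity with $q$, and all large multiples of $L$ are globally generated.
\end{proof}

\begin{lem}\label{FiniteMapLemma}
Let $\pi\colon Y\to X$ be a finite morphism, let $L$ be an ample divisor on $X$, let $x\in X$, and let $Z$ be a non-empty subset of $\pi^{-1}(x)$. Then
\[
\eF(\pi^{*}L;Z)\geq\eF(L;x).
\]
Equality holds if $\pi$ is \'etale over a neighbourhood of $x$ and $Z=\pi^{-1}(x)$.
\end{lem}

\begin{proof}
Call a coherent sheaf $\cF$ on $X$ \textit{$q$-generated} if $H^{0}(X,\cF)\to\cF/\fm_{x}^{[q]}\cF$ is surjective. This property passes to finite direct sums, and from the source to the target of a homomorphism that is surjective at $x$. Let $\cA=\pi_{*}\cO_{Y}$. The sheaf $\cA(mL)$ is $q$-generated if and only if $m\pi^{*}L$ separates the scheme $\pi^{-1}(x^{[q]})$. This scheme contains $Z^{[q]}$, and it equals $Z^{[q]}$ under the additional assumptions.

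Fix $a$ such that $\cA(aL)$ and $\cA^{\vee}(aL)$ are globally generated. Then $\cA((m+a)L)$ is a quotient of a direct sum of copies of $\cO_{X}(mL)$. So if $mL$ separates $x^{[q]}$, then $(m+a)\pi^{*}L$ separates $Z^{[q]}$. Under the additional assumptions $\cA$ is free and non-zero at $x$, so there is a homomorphism $\cA(mL)\to\cO_{X}((m+a)L)$ that is surjective at $x$. In that case, if $m\pi^{*}L$ separates $Z^{[q]}$, then $(m+a)L$ separates $x^{[q]}$. Since $a$ does not depend on $q$, both claims follow from Lemma \ref{AsymptoticLemma} and (\ref{Definition}).
\end{proof}

Finally, we state a special case of the curve embedding theorem of Catanese--Franciosi--Hulek--Reid \cite[Theorem 1.1]{CFHR}, rewritten with the adjunction formula. It is valid in any characteristic, and the curve may be reducible and non-reduced.

\begin{thm}[Catanese--Franciosi--Hulek--Reid]\label{CurveThm}
Let $C$ be an effective divisor on a smooth projective surface $X$, let $\Gamma\subset C$ be a finite subscheme, and let $A$ be a divisor on $X$. If the map $H^{0}(C,\cO_{C}(A))\to\cO_{\Gamma}(A)$ is not surjective, then there is a divisor $0<D\leq C$ such that
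\[
A\cdot D\leq D^{2}+K_{X}\cdot D+\operatorname{length}(\Gamma\cap D).
\]
\end{thm}

\section{The failure of superadditivity}

This section contains the proof of Theorem \ref{FailureThm}. The theorem comes from the following formula, whose right-hand side is not a concave function of the degrees.

\begin{lem}\label{ProductLemma}
For $1\leq j\leq n$ let $C_{j}$ be a smooth projective curve with two distinct points $x_{j},y_{j}$, and let $A_{j}$ be a divisor of degree $a_{j}>0$ on $C_{j}$. Put $L=\sum_{j}\operatorname{pr}_{j}^{*}A_{j}$ on $C_{1}\times\dots\times C_{n}$, and $Z=\{(x_{1},\dots,x_{n}),(y_{1},\dots,y_{n})\}$. Then
\begin{equation}\label{ProductFormula}
\eF(L;Z)=\min\Big\{\min_{j}a_{j},\ \tfrac12\max_{j}a_{j}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Given $m$ and $q$, let $V_{j}=H^{0}(C_{j},\cO(mA_{j}))$. Let $J_{j}$ and $J'_{j}$ be the restrictions of $\cO(mA_{j})$ to the divisors $qx_{j}$ and $qy_{j}$; these are vector spaces of dimension $q$. By the K\"unneth formula, $mL$ separates $Z^{[q]}$ if and only if the map
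\begin{equation}\label{KunnethMap}
\bigotimes_{j}V_{j}\longrightarrow\Big(\bigotimes_{j}J_{j}\Big)\oplus\Big(\bigotimes_{j}J'_{j}\Big)
\end{equation}
is surjective. We claim that this is equivalent to the following pair of conditions.
\begin{enumerate}
\item[(a)] The maps $V_{j}\to J_{j}$ and $V_{j}\to J'_{j}$ are surjective for all $j$.
\item[(b)] The map $V_{i}\to J_{i}\oplus J'_{i}$ is surjective for some $i$.
\end{enumerate}
Assume (a) and (b). The tensors whose $i$-th factor lies in $\ker(V_{i}\to J'_{i})$ map onto the first summand of (\ref{KunnethMap}), and the second summand is obtained symmetrically.

Conversely, assume that (\ref{KunnethMap}) is surjective. Then (a) is clear. If (b) fails, then for every $j$ there are functionals $\ell_{j}$ on $J_{j}$ and $\ell'_{j}$ on $J'_{j}$, not both zero, that induce the same functional on $V_{j}$. By (a) both are non-zero. Hence $(\bigotimes\ell_{j},-\bigotimes\ell'_{j})$ is a non-zero functional that vanishes on the image of (\ref{KunnethMap}). This contradiction proves the claim.

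Now let $t>0$ and $m=\lceil q/t\rceil$. If $t$ is smaller than the right-hand side of (\ref{ProductFormula}), then (a) and (b) hold for $q\gg0$ by Riemann--Roch, so $\eF(L;Z)\geq t$. If $t<\eF(L;Z)$, then (a) and (b) hold for infinitely many $q$ by Lemma \ref{AsymptoticLemma}. Since $\dim V_{j}\leq ma_{j}+1$, this forces $\min_{j}a_{j}\geq t$ and $\max_{j}a_{j}\geq2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FailureThm}]
Let $E$ be an elliptic curve over $k$ with a point $\tau$ of order two. Any $E$ has one if $p$ is odd, and for $p=2$ we take $E$ ordinary. Put $X=E^{n}/\langle(\tau,\dots,\tau)\rangle$, so that we have isogenies
\[
E^{n}\stackrel{\pi}{\longrightarrow}X\longrightarrow(E/\langle\tau\rangle)^{n}.
\]
Let $D_{j}$ be the pullback to $X$ of a point on the $j$-th factor $E/\langle\tau\rangle$. The divisors
\[
L_{i}=D_{i}+(D_{1}+\dots+D_{n})\qquad(1\leq i\leq n)
\]
are ample. The map $\pi$ is \'etale, and each of its fibres consists of two points that differ in every coordinate. The divisor $\pi^{*}L_{i}$ has degree $4$ on the $i$-th factor and degree $2$ on the others, while $\pi^{*}(L_{1}+\dots+L_{n})$ has degree $2n+2$ on every factor. The theorem now follows from Lemmas \ref{FiniteMapLemma} and \ref{ProductLemma}.
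\end{proof}

\begin{ex}
The simplest counterexample to (\ref{Question}) is $X=\PP^{1}\times\PP^{1}$ with $Z=\{(0,0),(\infty,\infty)\}$. Lemma \ref{ProductLemma} gives
\[
\eF(\cO(1,2);Z)=\eF(\cO(2,1);Z)=1,\qquad\eF(\cO(3,3);Z)=\tfrac32.
\]
In terms of polygons, two unit squares placed in opposite corners of a $1\times2$ or a $2\times1$ rectangle do not overlap, but they do overlap in the average of these rectangles.
\end{ex}

\section{The optimal constant on surfaces}

We turn to Theorem \ref{SurfaceThm}. In Lemmas \ref{UniformLemma} and \ref{DegreeLemma}, $X$ is a smooth projective surface over an algebraically closed field of arbitrary characteristic. The theorem will follow from the first of them.

\begin{lem}\label{UniformLemma}
Let $L_{1},\dots,L_{r}$ be ample $\QQ$-divisors on $X$, and let $L$ be a convex combination of them with rational coefficients. Let $c>\frac43$ be rational and put $M=cL$. Then the following holds for every sufficiently large integer $m$ such that $mL_{1},\dots,mL_{r}$ and $\frac{m}{2}M$ are integral: a finite subscheme of $X$ that is separated by each $mL_{i}$ is also separated by $mM$.
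\end{lem}

The plan is to extract from a subscheme not separated by $mM$ a single \textit{linear} inequality satisfied by all the $L_{i}$, and then to average it. As in Reider's method \cite{Reider}, \cite{Beltrametti-Sommese}, we work with a minimal such subscheme. Theorem \ref{CurveThm} takes the place of Bogomolov instability. We first need a lower bound for the degree of a curve that contains a separated subscheme.

\begin{lem}\label{DegreeLemma}
Let $A$ be a nef divisor on $X$ with $H^{1}(X,\cO_X(A))=H^{2}(X,\cO_X(A))=0$. Let $D$ be an effective divisor, and assume that $A$ separates a finite subscheme $\Gamma\subset D$ of length $z$. Then
\[
A\cdot D\geq\min\left\{z+\tfrac12(D^{2}+K_{X}\cdot D),\ \ 2z-2\chi(\cO_{X})\right\}.
\]
\end{lem}

\begin{proof}
The sections of $A$ that vanish on $\Gamma$ form a space of dimension $\chi(A)-z$, and this space contains those that vanish on $D$. Thus
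\[
0\leq h^{0}(A-D)\leq\chi(A)-z.
\]
If $h^{2}(A-D)=0$, then $\chi(A-D)\leq h^{0}(A-D)$, and Riemann--Roch gives
\[
z\leq\chi(A)-\chi(A-D)=A\cdot D-\tfrac12(D^{2}+K_{X}\cdot D).
\]
Otherwise $K_{X}+D-A$ has a non-zero section by Serre duality. Since $A$ is nef, we get
\[
A\cdot D\geq A^{2}-A\cdot K_{X}=2\chi(A)-2\chi(\cO_{X})\geq2z-2\chi(\cO_{X}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{UniformLemma}]
Suppose that the statement fails for infinitely many $m$. By Serre vanishing we may assume that, for these $m$, the divisors $mL_{i}$ and $\frac m2M$ have no higher cohomology. The constants implied by $O(\cdot)$ below depend only on $X$, $M$ and the $L_{i}$.

For each such $m$, choose a finite subscheme $\Gamma$ that is separated by all $mL_{i}$ but not by $mM$, and that has the smallest possible length $z$. There is a non-zero functional $\varphi$ on $\cO_{\Gamma}(mM)$ that vanishes on the global sections of $mM$. The kernel of $\varphi$ contains no non-zero $\cO_{\Gamma}$-submodule, for otherwise $\varphi$ would descend to a proper subscheme of $\Gamma$, against minimality. Therefore, whenever $A+B=mM$, the pairing
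\begin{equation}\label{Pairing}
\cO_{\Gamma}(A)\times\cO_{\Gamma}(B)\to k,\qquad(u,v)\mapsto\varphi(uv)
\end{equation}
is perfect, and the global sections of $A$ are orthogonal to those of $B$. One of the following two cases occurs for infinitely many $m$.

\medskip
\noindent
\textit{Case 1: no curve in $|\frac m2M|$ contains $\Gamma$.} The global sections of $\frac m2M$ then embed into $\cO_{\Gamma}(\frac m2M)$ as a subspace that is orthogonal to itself. Hence
\begin{equation}\label{LengthBound}
z\geq2h^{0}(\tfrac m2M)=\tfrac14m^{2}M^{2}+O(m).
\end{equation}
We also have $z\leq h^{0}(mL_{i})=\frac12m^{2}L_{i}^{2}+O(m)$. Letting $m\to\infty$ we obtain
\begin{equation}\label{VolumeBound}
L_{i}^{2}\geq\tfrac12M^{2}.
\end{equation}
We claim that
\begin{equation}\label{LinearBound1}
L_{i}\cdot M\geq\tfrac34M^{2}\qquad(1\leq i\leq r).
\end{equation}
This is clear if $(M-L_{i})\cdot M\leq0$. If $(M-L_{i})^{2}\leq0$, then $2L_{i}\cdot M\geq M^{2}+L_{i}^{2}$, and (\ref{LinearBound1}) follows from (\ref{VolumeBound}).

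It remains to treat the case where both numbers are positive. By Riemann--Roch there is then a curve $D\in|m(M-L_{i})|$ for $m\gg0$. Under (\ref{Pairing}) its equation is orthogonal to the global sections of $mL_{i}$, and these span $\cO_{\Gamma}(mL_{i})$. So $\Gamma\subset D$. Since $D^{2}>0$ and $K_{X}\cdot D=O(m)$, Lemma \ref{DegreeLemma} yields
\[
m^{2}L_{i}\cdot(M-L_{i})\geq z-O(m).
\]
By (\ref{LengthBound}) we get $L_{i}\cdot M\geq L_{i}^{2}+\frac14M^{2}$, and (\ref{VolumeBound}) again gives (\ref{LinearBound1}).

A convex combination of the inequalities (\ref{LinearBound1}) reads $\frac1cM^{2}\geq\frac34M^{2}$. This contradicts $c>\frac43$.

\medskip
\noindent
\textit{Case 2: some curve $C\in|\frac m2M|$ contains $\Gamma$.} As $h^{1}(mM-C)=0$, every section of $\cO_{C}(mM)$ extends to $X$. Thus $H^{0}(C,\cO_{C}(mM))\to\cO_{\Gamma}(mM)$ is not surjective, and Theorem \ref{CurveThm} provides a divisor $0<D\leq C$ with
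\begin{equation}\label{SubcurveBound}
z'\geq md-D^{2}-K_{X}\cdot D,\qquad\textnormal{where }z'=\operatorname{length}(\Gamma\cap D),\quad d=M\cdot D.
\end{equation}
We have $d\leq M\cdot C=\frac m2M^{2}$, so the Hodge index theorem gives
\begin{equation}\label{HodgeBound}
D^{2}\leq d^{2}/M^{2}\leq\tfrac12md.
\end{equation}
Because $M$ is ample and $D$ is effective and non-zero, $|K_{X}\cdot D|=O(d)$, and $d$ is bounded below by a positive constant. From (\ref{SubcurveBound}) and (\ref{HodgeBound}) we therefore get
\begin{align*}
z'+\tfrac12(D^{2}+K_{X}\cdot D)&\geq md-\tfrac12(D^{2}+K_{X}\cdot D)\geq\tfrac34md-O(d),\\
2z'-2\chi(\cO_{X})&\geq md-O(d).
\end{align*}
Each $mL_{i}$ separates $\Gamma\cap D$, so Lemma \ref{DegreeLemma} shows that
\[
mL_{i}\cdot D\geq\tfrac34md-O(d)\qquad(1\leq i\leq r).
\]
We take the convex combination and divide by $md$. The result is $\frac1c\geq\frac34-O(\frac1m)$, which is false for $m\gg0$.
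\end{proof}

\begin{proof}[Proof of Theorem \ref{SurfaceThm}]
Choose rational numbers $0<t_{i}<\eF(L_{i};Z)$ and $c>\frac43$, and put $t=\sum t_{i}$. Fix a positive integer $a$ such that all $a/t_{i}$ and $ac/2t$ are integers. Given $q=p^{e}$, let $m$ be the smallest multiple of $a$ with $m\geq q$. If $e$ is sufficiently divisible, then every $\frac{m}{t_{i}}L_{i}$ separates $Z^{[q]}$ by Lemma \ref{AsymptoticLemma}.

The $\QQ$-divisor $\frac1t\sum L_{i}$ is a convex combination of the $\frac{1}{t_{i}}L_{i}$. By Lemma \ref{UniformLemma}, the divisor $\frac{mc}{t}\sum L_{i}$ separates $Z^{[q]}$ for infinitely many $q$. Since $m/q\to1$, we conclude that $\eF(\sum L_{i};Z)\geq t/c$. Now let $t_{i}\to\eF(L_{i};Z)$ and $c\to\frac43$.
\end{proof}

\begin{ex}\label{BetaExample}
Let $X$ be a complex abelian surface and let $L$ be an ample $\QQ$-divisor. The inequality $\beta(L)<1$ is equivalent to the condition IT(0) for the $\QQ$-twisted sheaf $\cI_{0}\langle L\rangle$; see \cite{Jiang-Pareschi} and \cite[Lemma 3.3]{Caucci}. Explicitly, it says that $b^{2}L$ separates every translate of the torsion subgroup $X[b]$ for one, equivalently for every, sufficiently divisible $b$. We rescale the divisors as in the proof above and apply Lemma \ref{UniformLemma} with $m=b^{2}$ to these translates. This gives
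\[
\frac{1}{\beta(L_{1}+\dots+L_{r})}\geq\frac34\sum_{i=1}^{r}\frac{1}{\beta(L_{i})}
\]
for all ample $L_{1},\dots,L_{r}$. So on surfaces the inequality in Ito's question holds up to the factor $\frac34$.
\end{ex}

\begin{ex}\label{CoveringExample}
For a convex body $P\subset\RR^{2}$, let $\mu(P)$ be the least $t$ with $tP+\ZZ^{2}=\RR^{2}$. We claim that
\[
\frac{1}{\mu(P_{1}+\dots+P_{r})}\geq\frac34\sum_{i=1}^{r}\frac{1}{\mu(P_{i})}
\]
(for two bodies, compare \cite{CFK}). By continuity we may assume that the $P_{i}$ are the polygons of ample $\QQ$-divisors on a smooth complex toric surface. Let $\Gamma_{m}$ be the $m$-torsion subgroup of the torus. The divisor of a lattice polygon $Q$ separates $\Gamma_{m}$ if and only if $Q\cap\ZZ^{2}$ maps onto $(\ZZ/m)^{2}$.

Take rational numbers $0<t_{i}<1/\mu(P_{i})$ and $c>\frac43$, and put $P=\frac{c}{\sum t_{i}}\sum P_{i}$. For sufficiently divisible $m$ the polygons $\frac{m}{t_{i}}P_{i}$ have this property, and hence so does $mP$ by Lemma \ref{UniformLemma}. The closed set $P+\ZZ^{2}$ thus contains $\QQ^{2}$. So $\mu(P)\leq1$, and the claim follows.
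\end{ex}

\section{Gluing points}

The last two sections are devoted to Theorem \ref{HalfThm}. The example behind it involves a large finite set $Z$. Here we show how to replace such a set by a single point of a smooth variety of higher dimension.

\begin{lem}\label{GluingLemma}
Let $Y$ be a smooth projective variety of dimension at least two, let $Z\subset Y$ be a non-empty finite set, and let $A_{1},A_{2}$ be ample divisors on $Y$. There exist a smooth projective rational variety $W$, a point $w\in W$, a finite morphism $\iota\colon Y\to W$ with $\iota(Z)=\{w\}$, an integer $s\geq1$, and divisors $B_{1},B_{2},N,H$ on $W$ with the following properties.
\begin{enumerate}
\item The divisors $B_{1},B_{2},N$ are globally generated, $\iota^{*}B_{i}\sim sA_{i}$, and $\iota^{*}N\sim0$.
\item For all $m\geq 1$, all $q$, and $i=1,2$: if $msA_{i}$ separates $Z^{[q]}$, then $mB_{i}+qN+H$ separates $w^{[q]}$.
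\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: identifying the points of $Z$.} Choose $s$ so large that, for $i=1,2$, the sheaf $\cI_{Z}(sA_{i})$ is globally generated, its sections define an immersion of $Y\setminus Z$, and $sA_{i}$ has a section $\sigma_{i}$ without zeros on $Z$. The spaces $k\sigma_{i}\oplus H^{0}(Y,\cI_{Z}(sA_{i}))$ define a morphism
\[
\nu\colon Y\to P=\PP^{n_{1}}\times\PP^{n_{2}}.
\]
If $B_{1},B_{2}$ are the two hyperplane classes of $P$, then $\nu^{*}B_{i}\sim sA_{i}$. The set $Z$ is mapped to a single point $w$, and $\fm_{w}\cO_{Y}=\cI_{Z}$. In particular,
\begin{equation}\label{PreimageOfJets}
\nu^{-1}(w^{[q]})=Z^{[q]}.
\end{equation}
Over $P\setminus\{w\}$ the morphism $\nu$ is a closed immersion. Thus $\nu$ is finite, and its image $\overline{Y}$ is smooth away from $w$.

\medskip
\noindent
\textit{Step 2: jets along $\overline Y$.} Let $\fc\subset\cO_{\overline{Y}}$ be the conductor, that is, the annihilator of $\nu_{*}\cO_{Y}/\cO_{\overline{Y}}$. It is also an ideal of $\nu_{*}\cO_{Y}$, and $\cO_{\overline{Y}}/\fc$ is zero away from $w$. Fix an ample divisor $H$ on $P$ such that
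\begin{itemize}
\item $\fc(H)$ is generated by global sections $c_{1},\dots,c_{l}$;
\item $H$ separates the finite subscheme of $\overline Y$ defined by $\fc$;
\item $H^{1}(P,\cI_{\overline{Y}}(D+H))=0$ for every nef divisor $D$.
\end{itemize}
The last condition can be met by Fujita's vanishing theorem \cite{Fujita}.

Assume that $msA_{i}$ separates $Z^{[q]}$, and write $D=mB_{i}$. By (\ref{PreimageOfJets}), the global sections of $(\nu_{*}\cO_{Y})(D)$ map onto the reduction of this sheaf modulo $\fm_{w}^{[q]}$. The surjection
\[
(\nu_{*}\cO_{Y})(D)^{\oplus l}\to\fc(D+H),\qquad(u_{j})\mapsto\sum c_{j}u_{j}
\]
shows that $\fc(D+H)$ has the same property. Moreover, $D+H$ separates the subscheme defined by $\fc$, because $D$ is globally generated. Hence the global sections of $\cO_{\overline{Y}}(D+H)$ map onto its reduction modulo $\fm_{w}^{[q]}\fc$. They all extend to $P$, and we conclude that
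\begin{equation}\label{JetsAlongY}
mB_{i}+H\textnormal{ separates }w^{[q]}\cap\overline{Y}.
\end{equation}

\medskip
\noindent
\textit{Step 3: jets in the normal directions.} Let $A$ be a very ample divisor on $P$ such that $\cI_{\overline{Y}}(A)$ is generated by global sections $f_{1},\dots,f_{h}$. By Bertini's theorem there is a section $g$ of $A$ such that $g(w)\neq0$ and $G=\overline{Y}\cap\{g=0\}$ is smooth. Let $W$ be the blow-up of $P$ along $G$, with exceptional divisor $E$. It is smooth and rational, and it is isomorphic to $P$ near $w$. We use the same letters for divisors on $P$ and for their pullbacks to $W$.

The sections $g,f_{1},\dots,f_{h}$ generate $\cI_{G}(A)$, so they generate $\cO_{W}(A-E)$. The ideal $\cI_{G}\cO_{Y}$ is invertible, since it is the ideal of the divisor of $\nu^{*}g$. Therefore $\nu$ lifts to a finite morphism $\iota\colon Y\to W$, and $\iota^{*}(A-E)\sim0$. Property (1) thus holds for
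\[
N=d(A-E),\qquad d=\dim W.
\]

To verify (2), let $R=\cO_{W,w}$ with maximal ideal $\fm$, and let $I\subset R$ be the ideal of $\overline{Y}$. It is generated by the functions $t_{j}=f_{j}/g$. Trivialize $mB_{i}+H$ near $w$, and let $V\subset R$ be the space of its global sections. Then (\ref{JetsAlongY}) says that $R=V+I+\fm^{[q]}$. Multiplying by monomials in the $t_{j}$ we get
\[
I^{a}\subset\sum_{|\alpha|=a}Vt^{\alpha}+I^{a+1}+\fm^{[q]}\qquad(a\geq0).
\]
As $\fm$ is generated by $d$ elements, we have $I^{dq}\subset\fm^{dq}\subset\fm^{[q]}$. Hence
\[
R=\sum_{|\alpha|\leq dq}Vt^{\alpha}+\fm^{[q]}.
\]
If we trivialize $qN$ near $w$ by $g^{dq}$, then for $|\alpha|\leq dq$ the function $t^{\alpha}$ is the germ of the global section $g^{dq-|\alpha|}f^{\alpha}$. So $mB_{i}+H+qN$ separates $w^{[q]}$.
\end{proof}

\section{The optimal constant for two summands}

We now prove Theorem \ref{HalfThm}. Fix $n\geq2$ and a set $S\subset k$ with $n$ elements. Let $Y=(\PP^{1})^{n}$, and let $Z=Z_{S}\subset k^{n}\subset Y$ be the set of the $n!$ orderings of $S$. Consider ample divisors $A_{1},A_{2},\Delta$ on $Y$ of multidegrees
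\[
(1,2,\dots,n),\qquad(n,\dots,2,1),\qquad(1,1,\dots,1),
\]
respectively. Note that $A_{1}+A_{2}\sim(n+1)\Delta$. The first part of the next lemma is a version, with multiplicities, of E.\ Artin's classical monomial basis of the polynomial ring over the ring of symmetric polynomials.

\begin{lem}\label{OrbitLemma}
The divisors $qA_{1}$ and $qA_{2}$ separate $Z^{[q]}$ for every $q$. On the other hand, $\eF(\Delta;Z)=1/n$.
\end{lem}

\begin{proof}
Let $V_{n}\subset k[x_{1},\dots,x_{n}]$ be the space of polynomials of degree less than $jq$ in $x_{j}$ for every $j$. We show by induction on $n\geq1$ that $V_{n}$ maps onto the coordinate ring of $Z_{S}^{[q]}$ for every $S$ of size $n$. The case $n=1$ is clear. Sorting the points by their last coordinate, we can write this ring as
\[
\bigoplus_{a\in S}\cO\big(Z_{S\setminus\{a\}}^{[q]}\big)\otimes k[x_{n}]/(x_{n}-a)^{q}.
\]
By the Chinese remainder theorem,
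\[
V_{n}=V_{n-1}\otimes k[x_{n}]_{<nq}\simeq\bigoplus_{a\in S}V_{n-1}\otimes k[x_{n}]/(x_{n}-a)^{q}.
\]
The restriction map respects these decompositions, and it is surjective on each summand by the inductive hypothesis. Elements of $V_{n}$ are sections of $qA_{1}$, so $qA_{1}$ separates $Z^{[q]}$. The same holds for $qA_{2}$, since $Z$ is stable under permutations of the coordinates.

For the second claim, consider the quotient $\pi\colon Y\to\operatorname{Sym}^{n}\PP^{1}=\PP^{n}$. We have $\pi^{*}\cO(1)=\cO_{Y}(\Delta)$. The set $Z$ is a free orbit of the symmetric group, so it is a fibre along which $\pi$ is \'etale. Now apply Lemma \ref{FiniteMapLemma} and (\ref{ProjectiveSpace}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{HalfThm}]
Choose $n\geq2$ with $1/n<\eta$, and apply Lemma \ref{GluingLemma} to $Y,Z,A_{1},A_{2}$ as above. Fix an ample divisor $Q$ on $W$ and an integer $b$ such that $b\Delta-2\iota^{*}Q$ is ample. For a positive integer $a$, consider the ample divisors
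\[
L_{i}=a(B_{i}+sN)+Q\qquad(i=1,2).
\]

Given $q$, let $m=\lceil q/(as)\rceil$. Since $ams\geq q$ and $A_{i}$ is globally generated, $amsA_{i}$ separates $Z^{[q]}$ by Lemma \ref{OrbitLemma}. By Lemma \ref{GluingLemma}, the divisor $amB_{i}+qN+H$ separates $w^{[q]}$. The difference
\[
mL_{i}-(amB_{i}+qN+H)=(ams-q)N+(mQ-H)
\]
is globally generated for $q\gg0$. Thus $mL_{i}$ separates $w^{[q]}$ for $q\gg0$, and
\begin{equation}\label{FinalLower}
\eF(L_{i};w)\geq as\qquad(i=1,2).
\end{equation}

On the other hand, $\iota^{*}(L_{1}+L_{2})\sim as(n+1)\Delta+2\iota^{*}Q$. From Lemma \ref{FiniteMapLemma}, (\ref{Monotonicity}), (\ref{Homogeneity}) and Lemma \ref{OrbitLemma} we obtain
\begin{equation}\label{FinalUpper}
\eF(L_{1}+L_{2};w)\leq\eF\big((as(n+1)+b)\Delta;Z\big)=as\Big(1+\frac1n+\frac{b}{asn}\Big).
\end{equation}
The numbers $b,s,n$ do not depend on $a$. For $a\gg0$ the theorem follows from (\ref{FinalLower}) and (\ref{FinalUpper}).
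\end{proof}

\begin{rmk}
Lemma \ref{OrbitLemma} gives $\eF(A_{i};Z)\geq1$ and $\eF(A_{1}+A_{2};Z)=\frac{n+1}{n}$. So if finite sets $Z$ are allowed, as they are in \cite{MS}, two summands already suffice to obtain the upper bound $\frac{n+1}{2n}$ of Theorem \ref{FailureThm} in dimension $n$.
\end{rmk}

\end{document}
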